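# Optimal bounds on mobility edges and on the intermediate phase in coupled Aubry-André chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $S$ Aubry-André chains of amplitude $\lambda$ and arbitrary relative phases, joined by arbitrary hopping matrices of total strength $J$. The chains are not assumed to decouple. We prove that the largest possible number of conducting channels at energy $E$ is the integer part of $SJ/\sqrt{\lambda^2-E^2+\lambda J}$, up to absolute constant factors in this ratio. In particular, the localization length is finite at all energies for $\lambda\ge 3S^2J$, and the power $S^2$ cannot be lowered. Finally, we construct shifted chains that attain these bounds and have absolutely continuous spectrum. Their intermediate phase reaches $\lambda\sim S^2J$, whereas for decoupled chains it ends below $\lambda=J$.

## I. Introduction

A single Aubry-André chain with hopping $t$ becomes localized when the amplitude of the potential exceeds $2t$ [1,2]. Coupled chains can have both localized and extended states over a whole range of amplitudes [3,4].

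Rossignolo and Dell'Anna [5] explained this intermediate phase for any number of identical chains, provided that one rotation diagonalizes all the hopping matrices. The system then splits into independent chains, each with its own transition. In this way they found conditions for a unique mobility edge, and an intermediate phase that stays bounded as chains are added. For shifted chains the rotation is not available, and they treated finite ladders numerically. Other systems that do not decouple were studied in Refs. [6,7].

Rigorous results without decoupling rest on the complexification of the phase, due to Herman [8] and to Sorets and Spencer [9]. Goldsheid and Sorets [10] and Duarte and Klein [11] proved that the localization length on a strip is finite above some threshold. Anderson localization was established in Refs. [12,13]. These thresholds depend on the width of the strip, and to our knowledge the optimal dependence has not been determined.

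Here we determine it for Aubry-André chains, at every energy in the band and every irrational frequency. The upper bound adapts the method of Refs. [8–11]. Most of the work goes into the examples that match it.

Section II collects the known facts that we use. In Sec. III we state the result and prove the upper bound, and in Sec. IV we construct the examples. The consequences for the intermediate phase are drawn in Sec. V.

## II. The Aubry-André model

Consider one chain with real hopping $t_l=t_{-l}$ of range $d$, with $t_d\ne0$ and $\omega/2\pi$ irrational,

$$
(h\psi)_j=\sum_{|l|\le d}t_l\psi_{j+l}+\lambda\cos(\theta+j\omega)\psi_j. \tag{1}
$$

Its Aubry dual is

$$
(\hat h u)_m=\frac{\lambda}{2}(u_{m+1}+u_{m-1})+v(p+m\omega)u_m,\qquad v(P)=\sum_l t_le^{ilP}. \tag{2}
$$

Let $\hat L(E)$ be the Lyapunov exponent of $\hat h$. We use three known results.

(i) By the Thouless formula [14], $\hat L(E)$ is a logarithmic potential of the density of states plus a constant. It is therefore concave on any interval disjoint from the spectrum of $\hat h$.

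(ii) If $E$ is in the spectrum of $\hat h$ and $\hat L(E)>0$, the smallest nonnegative Lyapunov exponent of $h$ vanishes at $E$. This is proved in Ref. [15], Sec. 1.5, as part of a quantitative form of Avila's global theory [16].

(iii) Call a number $\nu$ strongly Diophantine if $\operatorname{dist}(q\nu,\mathbb Z)\ge c_0/(q\log^{a_0} q)$ for all $q\ge2$, with some $c_0>0$ and $a_0>1$. The golden ratio and almost every number have this property. If $\omega/2\pi$ has it, $E$ is in the spectrum of $\hat h$, and $\hat L(E)>0$, then this spectrum has positive measure in every neighborhood of $E$ (Ref. [17], Theorem H).

## III. Coupled chains with arbitrary hopping

### A. The model and the main result

Let $\psi_x\in\mathbb C^S$ collect the amplitudes of the $S$ chains at site $x$. The Hamiltonian is

$$
(H\psi)_x=K\psi_{x+1}+K^\dagger\psi_{x-1}+\big[M+V(\theta+2\pi\tau x)\big]\psi_x,
\qquad V(\theta)=\lambda\,\mathrm{diag}\big(\cos(\theta+\phi_a)\big). \tag{3}
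$$

Here $\tau$ is irrational, the phases $\phi_0,\dots,\phi_{S-1}$ are arbitrary, $M$ is Hermitian and $K$ is invertible. We only require

$$
\|M\|+2\|K\|\le J. \tag{4}
$$

This class contains the identical and the shifted chains of Ref. [5]. It also covers hopping of longer finite range with an invertible outermost matrix, since consecutive columns can be grouped into one.

The $2S$ Lyapunov exponents are $\pm L_j(E)$, with $L_1\ge\dots\ge L_S\ge0$. The localization length is $1/L_S$. The number of open channels $N(E)$ is the number of zeros among $L_1,\dots,L_S$. For real couplings, $2N(E)$ is the multiplicity of the absolutely continuous spectrum, in the sense recalled in Appendix B. Define

$$
Q=\frac{SJ}{\sqrt{(\lambda^2-E^2)_++\lambda J}},\qquad (z)_+=\max(z,0). \tag{5}
$$

**Main result.** *Fix any irrational $\tau$, any $S$, and $\lambda\ge J$, $|E|\le\lambda$. Let $N_{\max}$ be the maximum of $N(E)$ over all phases and all couplings obeying Eq. (4). There is an absolute constant $c>0$ such that*

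$$
\lfloor cQ\rfloor\le N_{\max}\le 3Q. \tag{6}
$$

*The upper bound holds for all $\lambda>0$ and all real $E$. The lower bound is realized with real couplings. If $\tau$ is strongly Diophantine and $cQ\ge1$, then for almost every $\theta$ the example has $E$ in its absolutely continuous spectrum, with multiplicity at least $2\lfloor cQ\rfloor$.*

### B. Bound on the number of open channels

Replace $\theta$ by $\theta+iy$. Let $L_1(y)\ge\dots\ge L_{2S}(y)$ be the resulting exponents, averaged over real $\theta$, and put $F_k(y)=L_1(y)+\dots+L_k(y)$.

Each $F_k$ is convex. Indeed, it is a limit of circular means of the logarithm of the norm of an exterior power of the transfer matrix, which is a subharmonic function. The one-step transfer matrix has norm $O(e^{|y|})$, so $F_S(y)\le S|y|+\mathrm{const}$. The slope of $F_S$ therefore lies in $[-S,S]$, and for $y\ge0$

$$
F_S(\pm y)\le F_S(0)+Sy. \tag{7}
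$$

Let $d(y)=\min_\theta|\lambda\cos(\theta+iy)-E|$, and suppose that for some $\gamma>0$

$$
d(y)\ge\|M\|+2\|K\|\cosh\gamma. \tag{8}
$$

All diagonal entries of $V-E$ have modulus at least $d(y)$, whatever the phases. Every solution of the Schrödinger equation at $\theta\pm iy$ thus satisfies

$$
|\psi_{x+1}|+|\psi_{x-1}|\ge 2\cosh\gamma\,|\psi_x|.
$$

If $|\psi_x|\ge e^\gamma|\psi_{x-1}|$, this gives $|\psi_{x+1}|\ge e^\gamma|\psi_x|$. Hence all solutions in the $S$-dimensional space $\psi_{-1}=0$ grow at least as $e^{\gamma x}|\psi_0|$, and $L_S(\pm y)\ge\gamma$.

Together with Eq. (7), this implies for $1\le k\le S$

$$
F_{S-k}(\pm y)\le F_S(\pm y)-k\gamma\le F_S(0)+Sy-k\gamma.
$$

By convexity, the same bound holds for $F_{S-k}(0)$. The $k$ smallest nonnegative exponents at real phase therefore obey

$$
L_{S-k+1}+\dots+L_S\ge k\gamma-Sy. \tag{9}
$$

For $S=1$ and $y\to\infty$, Eqs. (8) and (9) give $L_1\ge\log(\lambda/2|K|)$, which reproduces the exact Aubry-André threshold.

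It remains to estimate $d(y)$. For $e=E/\lambda\in[-1,1]$ we have

$$
|\cos(\theta+iy)-e|^2=(\cos\theta-e\cosh y)^2+(1-e^2)\sinh^2y.
$$

Moreover, $\cos(\theta+iy)$ runs over an ellipse with foci $\pm1$, at distance $\cosh y-1$ from $[-1,1]$. Hence

$$
d(y)\ge y\sqrt{(\lambda^2-E^2)_+},\qquad d(y)\ge\tfrac12\lambda y^2-2J\quad\text{for }|E|\le\lambda+2J. \tag{10}
$$

Take $y=6Q/S$. If $(\lambda^2-E^2)_+\ge\lambda J$, the first inequality gives $d\ge3\sqrt2\,J$. Otherwise the second gives $d\ge7J$. Both values exceed $J\cosh2$, so Eq. (8) holds with $\gamma=2$. Setting $k=N(E)$ in Eq. (9) yields $N(E)\le3Q$.

For $|E|>\lambda+2J$ we take $y=0$ and $\gamma=1$, and find $L_S\ge1$. This completes the proof of the upper bound.

### C. Complete localization

Let $\lambda\ge3S^2J$ and $y=2.2/S$. For $|E|\le\lambda+2J$, Eq. (10) gives $d\ge5.26J>J\cosh2.3$. Together with the bound for larger $|E|$, we obtain

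$$
\lambda\ge3S^2J\quad\Longrightarrow\quad L_S(E)\ge0.1\ \text{ for all real }E. \tag{11}
$$

The argument does not use the value of $\tau$. Theorem 1.1 of Ref. [13] states that a positive lower bound on $L_S$, uniform in energy and frequency, implies Anderson localization for almost every frequency. For each $\theta$ and almost every $\tau$, the spectrum is therefore pure point with exponentially decaying eigenfunctions.

## IV. Many coupled chains with shift

### A. Helical coupling

Only $\tau$ modulo 1 enters Eq. (3), so we may assume $1<\tau<2$. Take Eq. (1) with range $S$ and $\omega=2\pi\tau/S$, and write $j=Sx+a$ with $0\le a<S$. This gives Eq. (3) with on-site energies

$$
\lambda\cos\big(\theta+2\pi\tau(x+a/S)\big).
$$

This is the shifted potential of Ref. [5] with shift $1/S$, on a cylinder closed helically. The matrix $K$ is triangular with diagonal $t_S$, so it is invertible. The exponents of $H$ are $S$ times those of $h$.

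Let $\rho=2\pi/\omega=S/\tau$, let $r\le S$ be the integer closest to $\rho$, and put $\beta=r-\rho$, so that $|\beta|\le1/2$. Choose an integer $n$ such that $k=(n+\frac12)\omega/2$ satisfies

$$
n_0\omega\le2k\le\pi-n_0\omega. \tag{12}
$$

The large absolute constant $n_0$ is fixed below. We assume $S\ge S_0=8(n_0+1)$, which gives $\omega\le\pi/[2(n_0+1)]$ and makes this choice possible. The hopping amplitudes are defined by

$$
v(P)=v_0+2\delta\big[A\cos nP+A\cos(n+1)P-\kappa\cos rP-\eta\cos SP\big],
\qquad \delta=\tfrac12\lambda\omega\sin k. \tag{13}
$$

Here $A=11$, $\kappa=e^{-2A}$, and $\eta\in(0,1)$ is a small absolute constant. The last term is the hopping along the chains. Each chain is coupled to at most six others.

The first two terms act in the dual chain as a Bragg mirror whose sign changes once every $\rho$ sites. Each change of sign binds a state, as in the Jackiw-Rebbi mechanism [18]. The hop of length $r$ joins sites of nearly equal potential, a resonance observed numerically in Ref. [7]. In the dual chain it modulates the energies of the bound states quasiperiodically. We now prove that this makes $\hat L$ positive. Near the band edge the construction is a lattice relative of the two-frequency continuum model of Ref. [9].

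### B. Transfer matrix of one cell

Write the energy as

$$
E=v_0+\lambda\cos k+2\delta\kappa\varepsilon,\qquad|\varepsilon|\le7. \tag{14}
$$

We complexify the dual phase, setting $P_m=p+m\omega+iY/r$ with $0\le Y\le8$, and put $\Theta_m=(n+\frac12)P_m$. The equation $\hat hu=Eu$ becomes $u_{m+1}+u_{m-1}=(2\cos k-w_m)u_m$, where

$$
w_m=2\omega\sin k\,\big[2A\cos(P_m/2)\cos\Theta_m-f_m\big],\qquad
f_m=\kappa\varepsilon+\kappa\cos rP_m+\eta\cos SP_m.
$$

Let $c_m=(\cos\chi_m,\sin\chi_m)$ with $\chi_m=\Theta_m/2+\pi/4$, so that $\chi_{m+1}-\chi_m=k$. Define $Z_m\in\mathbb C^2$ by $u_m=c_m\cdot Z_m$ and $u_{m-1}=c_{m-1}\cdot Z_m$. This change of variables and its inverse are bounded in $m$, so the exponent is unchanged.

The increment $\Delta=Z_{m+1}-Z_m$ satisfies $c_m\cdot\Delta=0$ and $c_{m+1}\cdot\Delta=-w_mu_m$. Solving these two equations gives the exact recursion $Z_{m+1}=(1+\omega G_m)Z_m$, with

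$$
G_m=\big[2A\cos(P_m/2)\cos\Theta_m-f_m\big]\big(\sigma_z\cos\Theta_m+\sigma_x\sin\Theta_m-R\big),
\qquad R=\begin{pmatrix}0&-1\\1&0\end{pmatrix}. \tag{15}
$$

Cell $j$ consists of the sites with $s_m=\mathrm{Re}\,P_m-2\pi j\in[0,2\pi)$. Since $r\omega=2\pi+\beta\omega$, in this cell $\cos rP_m=\cos(\zeta_j+\beta s_m+iY)$ with $\zeta_j$ real. Let $\mathcal T_j$ be the propagator from $s=0$ to $s=2\pi$ of

$$
Z'=\big[A\cos(s/2)\,\sigma_z+f(s)R\big]Z,\qquad f(s)=\kappa\big[\varepsilon+\cos(\zeta_j+\beta s+iY)\big]. \tag{16}
$$

In Appendix A we show that the product of the matrices $1+\omega G_m$ over cell $j$ equals

$$
R^j\mathcal T_jR^{-j}+O(n_0^{-1}+\eta), \tag{17}
$$

with an absolute implied constant. We fix $n_0$ and $\eta$ so that this error has norm at most 1. In the basis rotated by $R^j$ at the start of cell $j$, the transfer matrix of the cell is then $X_j=R^{-1}\mathcal T_j$, up to an error of norm at most 1.

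To compute $\mathcal T_j$, substitute $Z=e^{\mu\sigma_z}W$ with $\mu(s)=2A\sin(s/2)$, which vanishes at both ends. Then

$$
W'=f(s)\begin{pmatrix}0&-e^{-2\mu}\\e^{2\mu}&0\end{pmatrix}W.
$$

We expand the solution in powers of $f$. Note that $|f|\le1500\kappa$ and $3000\pi\kappa<1$.

At first order, the $(1,2)$ entry has modulus at most 1. By the symmetry of $\mu$ about $s=\pi$, the $(2,1)$ entry is $Dz_j$, where

$$
D=\kappa\int_0^{2\pi}e^{2\mu}\,ds,\qquad z_j=\varepsilon+b\cos(\zeta_j+\beta\pi+iY). \tag{18}
$$

Here $b$ is the mean of $\cos\beta(s-\pi)$ with weight $e^{2\mu}$. Both this function and the weight decrease with $|s-\pi|$, so Chebyshev's integral inequality gives $1\ge b\ge\sin(\pi\beta)/(\pi\beta)\ge2/\pi$. Restricting the integral to $|s-\pi|\le A^{-1/2}$ gives $D\ge e^{2A}/\sqrt A>10^9$.

At order $q\ge2$, each nonzero entry is an integral over $s_1<\dots<s_q$ containing the factor $\exp[\pm2\sum_l(-1)^l\mu(s_l)]$. As $\mu(0)=0$, the alternating sum is, up to sign, a sum of increments of $\mu$ over disjoint intervals. The total rise and the total fall of $\mu$ both equal $2A$, so the factor is at most $e^{4A}=\kappa^{-2}$. All these orders together contribute to each entry at most

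$$
\kappa^{-2}\sum_{q\ge2}\frac{(3000\pi\kappa)^q}{q!}<7\times10^7.
$$

Multiplication by $R^{-1}$ moves the $(2,1)$ entry to position $(1,1)$. We conclude that

$$
X_j=\begin{pmatrix}Dz_j&0\\0&0\end{pmatrix}+B_j,\qquad |(B_j)_{ab}|\le10^8<D/4. \tag{19}
$$

### C. Extended states

Suppose that $|z_j|\ge z_-\ge1$ for all $j$. By Eq. (19), each $X_j$ preserves the cone $|Z^{(2)}|\le|Z^{(1)}|$ and multiplies $|Z^{(1)}|$ there by at least $Dz_-/2$. If $|z_j|\le z_+$ with $z_+\ge1$, then $X_j$ has norm at most $2Dz_+$ in the maximum norm. A cell contains $\rho$ sites on average, so in the respective cases

$$
\rho\hat L(\varepsilon,Y)\ge\log(Dz_-/2),\qquad \rho\hat L(\varepsilon,Y)\le\log(2Dz_+). \tag{20}
$$

At $Y=4$ we have $|z_j|\ge(2/\pi)\sinh4-7>10$. At $Y=8$ we have $|z_j|\le7+\cosh8<1500$. Since $\hat L$ is convex in $Y$,

$$
\rho\hat L(\varepsilon,0)\ge2\rho\hat L(\varepsilon,4)-\rho\hat L(\varepsilon,8)\ge\log(D/120)>0
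\qquad\text{for }|\varepsilon|\le7. \tag{21}
$$

We must also check that this window meets the spectrum. At $Y=0$, Eq. (20) gives

$$
\rho\hat L(\pm6,0)\ge\log(5D/2)>\log(2D)\ge\rho\hat L(0,0).
$$

Thus $\hat L$ is not concave on $[-6,6]$. By (i), some $\varepsilon_1\in[-6,6]$ corresponds to an energy $E_1$ in the spectrum of $\hat h$. The value of $\varepsilon_1$ does not depend on $v_0$.

By (ii) and Eq. (21), $N(E)\ge1$ at every energy in the spectrum of $\hat h$ within the window (14). In particular $N(E_1)\ge1$.

If $\tau$ is strongly Diophantine, so is $\omega/2\pi=\tau/S$, because $\operatorname{dist}(q\tau/S,\mathbb Z)\ge\operatorname{dist}(q\tau,\mathbb Z)/S$. By (iii), the set where $N\ge1$ then has positive measure in every neighborhood of $E_1$. By Appendix B, $E_1$ belongs to the absolutely continuous spectrum of $H$ for almost every $\theta$, with multiplicity at least two.

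### D. Any energy and many channels

The substitution $(K,M,\phi_a)\to(-K,-M,\phi_a+\pi)$ changes the sign of $H$. It is therefore enough to reach a prescribed energy $E=\lambda\cos k_*$ with $0\le k_*\le\pi/2$.

The allowed values of $k$ are spaced by $\omega/2$, so we can satisfy Eq. (12) with $|k-k_*|\le n_0\omega$. We then choose $v_0$ so that $E_1=E$. This requires

$$
|v_0|\le\lambda n_0\omega(\sin k_*+n_0\omega)+12\delta,\qquad \delta\le\tfrac12\lambda\omega(\sin k_*+n_0\omega).
$$

The matrices $M$ and $K$ are blocks of the hopping operator, whose norm is $\max|v|\le|v_0|+48\delta$. Using $\omega<4\pi/S$, we obtain an absolute constant $C_1$ such that

$$
\|M\|+2\|K\|\le C_1\left(\frac{\sqrt{\lambda^2-E^2}}{S}+\frac{\lambda}{S^2}\right). \tag{22}
$$

Choose $c\le1/(2S_0)$ with $C_1(2c+4c^2)\le1$, and suppose that $N_1=\lfloor cQ\rfloor\ge1$. Since $\lambda\ge J$, we have $N_1\le S$. Divide the chains into $N_1$ groups of size $S'=\lfloor S/N_1\rfloor$, so that

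$$
S'\ge\frac{S}{2cQ}=\frac{\sqrt{\lambda^2-E^2+\lambda J}}{2cJ}\ge S_0.
$$

On each group we place a copy of the example, with $S'$ in place of $S$. Any remaining chains are left uncoupled, with sufficiently small nonzero hopping. The right side of Eq. (22) is then at most $C_1(2c+4c^2)J\le J$, so Eq. (4) holds.

Each copy contributes at least one open channel at $E$, and for strongly Diophantine $\tau$ each contributes absolutely continuous spectrum on the same set. This completes the proof of the main result.

## V. Intermediate phase

### A. Strong potential

For every choice of couplings, Eq. (6) confines the extended states, and hence the mobility edges, to the region

$$
(\lambda^2-E^2)_++\lambda J\le9S^2J^2. \tag{23}
$$

Conversely, if $9$ is replaced by $c^2$, every point of this region with $\lambda\ge J$ and $|E|\le\lambda$ carries an extended state for some couplings. The optimal localization threshold is therefore of order $SJ$ at the band center and of order $S^2J$ at the band edges.

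In particular, take $S$ large and $\lambda=c^2S^2J$. The example with $E=\lambda$ has extended states at that energy. By Eq. (23), its localization length is finite whenever $\lambda-|E|>9J/c^2$. This range contains spectrum, since every point of $[-\lambda,\lambda]$ is within $J$ of the spectrum. The system is thus in an intermediate phase.

For comparison, the decoupled nearest-neighbor chains of Ref. [5] have thresholds equal to twice the moduli of the eigenvalues of $K$. These never exceed $J$, whatever the value of $S$.

### B. Weak potential

Duality gives the corresponding statement at weak potential. With $\Phi=\mathrm{diag}(e^{i\phi_a})$, consider

$$
(\hat Hu)_m=t(\Phi u_{m-1}+\Phi^\dagger u_{m+1})+\big[M+Ke^{i(p+2\pi\tau m)}+K^\dagger e^{-i(p+2\pi\tau m)}\big]u_m. \tag{24}
$$

It describes chains with equal hopping $t>0$ and arbitrary fluxes, with potentials and rung couplings of total strength $J$. If $J\le2t/(3S^2)$, then $\hat H$ has no normalizable eigenstate for any $p$.

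Indeed, an eigenvector $u$ would give the solution $\psi_x=e^{ipx}\sum_mu_me^{im(\theta+2\pi\tau x)}$ of $H\psi=E\psi$, with $\lambda=2t$. The sum $\sum_x|\psi_x|^2/(1+x^2)$ is integrable in $\theta$. Thus $\psi$ is nonzero and polynomially bounded in both directions for a set of $\theta$ of positive measure. Oseledets' theorem then forces $L_S(E)=0$, contrary to Eq. (11).

The power $S^{-2}$ is again optimal. For the example of Sec. IV, the substitution $u_m(a)=\tilde u_me^{ia(q+m\omega)}$, with $Sq=p$ modulo $2\pi$, splits $\hat H$ into $S$ copies of $\hat h$. By Eqs. (21) and (22), these have a finite localization length on part of their spectrum already for $J$ of order $t/S^2$.

## VI. Conclusions

We have determined, up to absolute constants, how many channels of $S$ coupled Aubry-André chains can conduct at a given energy and potential strength. No commutation property of the couplings is needed. The intermediate phase always ends by $\lambda=3S^2J$, and shifted chains with suitable couplings reach this order. The width-independent bound of Ref. [5] therefore does not extend to general coupled chains.

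The constant $c$ given by the proof is very small, and we have not tried to optimize it. Our examples use both relative phases and hopping between distant chains. The upper bounds also hold for identical chains and for planar nearest-neighbor couplings, but we do not claim that they are optimal within those smaller classes.

## Appendix A: Averaging over a cell

All constants here are absolute, because $A$ is fixed and $0\le Y\le8$. The imaginary part of $P_m$ is $O(\omega)$, and those of $\Theta_m$ and $SP_m$ are bounded. In cell $j$, set

$$
\bar G_m=(-1)^jA\cos(s_m/2)\,\sigma_z+f(s_m)R.
$$

Expanding Eq. (15), we find that $G_m-\bar G_m$ is $O(\omega+\eta)$ plus terms $g_l(s_m)e^{il\Theta_m}$ with $l=\pm1,\pm2$. The matrix functions $g_l$ and their derivatives are bounded.

Partial sums of $e^{il\Theta_m}$ are geometric sums, bounded by $C/|\sin lk|$. By Eq. (12), this is at most $C'/(n_0\omega)$. A cell has $O(1/\omega)$ sites and $\omega=O(n_0^{-1})$. Summation by parts therefore gives, for every initial segment of the cell,

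$$
\Big\|\omega\sum_m(G_m-\bar G_m)\Big\|=O(n_0^{-1}+\eta). \tag{A1}
$$

The difference between the ordered products of $1+\omega G_m$ and of $1+\omega\bar G_m$ over the cell is

$$
\sum_m\Big[\prod_{m'>m}(1+\omega\bar G_{m'})\Big]\,\omega(G_m-\bar G_m)\,\Big[\prod_{m'<m}(1+\omega G_{m'})\Big].
$$

The two outer factors are bounded and change by $O(\omega)$ from one $m$ to the next. A second summation by parts, using Eq. (A1), bounds this difference by $O(n_0^{-1}+\eta)$.

Finally, the product of the matrices $1+\omega\bar G_m$ is the Euler approximation, with error $O(\omega)$, to Eq. (16) with $A$ replaced by $(-1)^jA$. Since $R\sigma_zR^{-1}=-\sigma_z$, the propagator of that equation is $R^j\mathcal T_jR^{-j}$. This proves Eq. (17).

## Appendix B: Open channels and absolutely continuous spectrum

We use the Kotani-Simon theorem [19] in the form given in Ref. [20], Theorem 1. It concerns ergodic block Jacobi operators with bounded real symmetric blocks and invertible hopping. Almost surely, their absolutely continuous spectrum of multiplicity $2N$ is the essential closure of the set of energies where exactly $2N$ exponents vanish.

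A real matrix $K$ need not be symmetric, but this can be arranged by a change of gauge. Write $K=\Pi O$ with $\Pi$ positive definite and $O$ orthogonal, and substitute $\psi_x=O^{-x}\tilde\psi_x$. The hopping becomes $O^x\Pi O^{-x}$ and the on-site block becomes $O^x(M+V)O^{-x}$. For real $M$, both are real and symmetric.

These coefficients are sampled along a rotation of the compact group generated by $(e^{2\pi i\tau},O)$. This rotation is ergodic for the Haar measure, which projects to the uniform measure in $\theta$. Every member of the resulting family is orthogonally equivalent to $H$ at the corresponding $\theta$, with the same exponents. The theorem therefore applies to $H$ for almost every $\theta$.
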